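\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\pal}{\partial}
\newcommand{\btau}{\boldsymbol\tau}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{Res}

\begin{document}

\title{{\bf Isomonodromic Darboux coordinates on nongeneric
symplectic leaves of the Schlesinger equations.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
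\maketitle

\begin{abstract}
Dubrovin and Mazzocco built Darboux coordinates for the Schlesinger equations
out of the apparent singularities of a scalar equation, assuming that every
residue has simple spectrum. We construct such coordinates, and compute the
Hamiltonians, for residues in arbitrary conjugacy classes, assuming only that
the symplectic leaf contains a system with irreducible monodromy. We determine
exactly when the coordinates can be chosen so as to parametrize the Fuchsian
systems rationally. We also construct isomonodromic Darboux coordinates for the
equations of semisimple Frobenius manifolds of every dimension.
\end{abstract}

\tableofcontents

\section{Introduction.}

Let $A_1,\dots,A_n$ be $m\times m$ matrices, $m\ge2$, depending on distinct
points $u_1,\dots,u_n\in\C$. The {\it Schlesinger equations}
\begin{equation}\label{sch}
\frac{\pal A_l}{\pal u_k}=\frac{[A_l,A_k]}{u_l-u_k}\quad(l\ne k),\qquad
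\frac{\pal A_\infty}{\pal u_k}=0,\qquad A_\infty:=-\sum_{l=1}^nA_l,
\end{equation}
preserve the monodromy of the Fuchsian system
\begin{equation}\label{fuchs}
\Phi'=A(z)\Phi,\qquad A(z)=\sum_{k=1}^n\frac{A_k}{z-u_k}.
\end{equation}
They also preserve the conjugacy classes $\cO_k\ni A_k$, $k=1,\dots,n,\infty$.
Fix these classes. The tuples $(A_k)$ without a common invariant subspace, taken
up to simultaneous conjugation, form the {\it reduced symplectic leaf}. If
nonempty, it is a smooth irreducible variety \cite{CB1,CB2} of dimension
$$
2g=\sum_k\dim\cO_k-2(m^2-1),
$$
with the symplectic form
\begin{equation}\label{kks}
\omega=\sum_k\kappa(A_k),\qquad
\kappa(C)(\delta_1,\delta_2):=\tr\big(C[\xi_1,\xi_2]\big)\quad
\text{for }\ \delta_iC=[\xi_i,C].
\end{equation}
Sums over $k$ written without limits include $k=\infty$.

Denote by $\cX$ the variety of systems (\ref{fuchs}), with variable poles, that
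have residues in the given classes and irreducible monodromy. Put
$\cM=\cX/PGL_m$. {\it Our only assumption on the classes is that $\cX$ is not
empty.} Multiple eigenvalues, Jordan blocks and resonances are allowed. A
{\it generic system} is one in a suitable dense Zariski open subset of $\cX$.

Let $\ell(z)\ne0$ be a rational row vector with no poles outside
$u_1,\dots,u_n,\infty$. By irreducibility the functions $y=\ell\Phi$ span a
space of dimension $m$. They are the solutions of a Fuchsian equation
\begin{equation}\label{scal}
Ly:=y^{(m)}-a_1(z)y^{(m-1)}-\dots-a_m(z)y=0,
\end{equation}
the {\it scalar reduction} along $\ell$. Put $\nabla\ell=\ell'+\ell A$, and let
$\Gamma_\ell$ be the matrix with rows $\ell,\nabla\ell,\dots,\nabla^{m-1}\ell$.
The distinct zeros $q_s$ of $\det\Gamma_\ell$ in
$\C\setminus\{u_1,\dots,u_n\}$ are the {\it apparent singularities} of
(\ref{scal}). Following Dubrovin and Mazzocco \cite{DM}, define
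\begin{equation}\label{pH}
p_s=\res_{z=q_s}\Big(a_2+\frac12a_1^2\Big),\qquad
\cH_k=-\res_{z=u_k}\Big(a_2+\frac12a_1^2\Big).
\end{equation}

The main theorem of \cite{DM} concerns generic leaves, on which all residues
have simple spectrum, and takes for $\ell$ a left eigenvector of $A_\infty$. It
says that the $(q_s,p_s)$ are rational Darboux coordinates in which (\ref{sch})
becomes
\begin{equation}\label{ham}
\frac{\pal q_s}{\pal u_k}=\frac{\pal\cH_k}{\pal p_s},\qquad
\frac{\pal p_s}{\pal u_k}=-\frac{\pal\cH_k}{\pal q_s}.
\end{equation}
The introduction of \cite{DM} leaves two cases open: nongeneric leaves, and the
equations of semisimple Frobenius manifolds of dimension greater than $3$. We
treat both. Our first result removes the hypothesis on the spectra.

\begin{thm}\label{A}
For a generic system and a constant row $\ell$, the function
$$
\Delta(z;\ell)=\det\Gamma_\ell(z)\prod_{k=1}^n(z-u_k)^{\frac12\dim\cO_k}
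$$
is a polynomial of degree at most $g+m-1$. The points
$[\ell]\in\mathbb P^{m-1}$ with $\deg\Delta\le g$ form a finite nonempty set.
For each of them the scalar reduction has exactly $g$ apparent singularities,
all with the exponents $0,1,\dots,m-2,m$. The algebraic functions $q_s,p_s$ are
local coordinates on the leaf,
$$
\omega=\sum_{s=1}^gdp_s\wedge dq_s,
$$
and the Schlesinger equations take the form (\ref{ham}). No choice of $\ell(z)$
depending algebraically on the system gives fewer than $g$ apparent
singularities at the generic point.
\end{thm}

These coordinates live on a finite covering of an open part of the leaf. The
next theorem tells when the covering can be avoided. Let $d$ be the greatest
common divisor of the numbers $\dim\ker(A_k-\lambda)^i$, taken over all
$k=1,\dots,n,\infty$, $\lambda\in\C$ and $i\ge1$.

\begin{thm}\label{B}
1. Let $d=1$. Then there are linear conditions that determine, for a generic
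system, a rational row $\ell(z)$ up to a constant factor, with the following
properties. The scalar reduction has $g$ apparent singularities, the
$(q_s,p_s)$ are Darboux coordinates satisfying (\ref{ham}), and the map
$$
\cM\dashrightarrow{\rm Sym}^g(\C^2)\times\C^n,\qquad
A(z)\mapsto\big(\{(q_s,p_s)\},u\big)
$$
is birational. Its inverse is given by matrices $A_k(q,p,u)$ that are rational
and symmetric in the pairs $(q_s,p_s)$. The operator $L$, and with it the
Hamiltonians, is recovered from $(q,p,u)$ by solving a linear system.

2. Let $d>1$. Then $\cX\to\cM$ has no rational section. So no coordinates of
any kind admit an inverse as in part 1.
\end{thm}

One simple eigenvalue of one residue is enough for $d=1$, but none is needed:
multiplicities $2$ and $3$ will do. On generic leaves we recover the
coordinates of \cite{DM}; see Example \ref{exDM}.

We now turn to Frobenius manifolds. The semisimple ones of dimension $n$ are
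governed \cite{Du} by the equations
\begin{equation}\label{DE}
\frac{\pal V}{\pal u_k}=[V_k,V],\qquad
(V_k)_{ij}=\frac{\delta_{ik}-\delta_{jk}}{u_i-u_j}V_{ij},\quad (V_k)_{ii}=0,
\end{equation}
for a skew-symmetric $n\times n$ matrix $V$. Their phase spaces are the adjoint
orbits in $\mathfrak{so}(n)$ with the form $\kappa(V)$. The regular orbits have
dimension
$$
2g_0=\frac{n(n-1)}2-\Big[\frac n2\Big].
$$
Put $U={\rm diag}(u_1,\dots,u_n)$ and $\rho=(n-2)/2$, and consider the Fuchsian
system
\begin{equation}\label{okubo}
(z-U)\Phi'=(\rho-V)\Phi .
\end{equation}
For $n>3$ the orbit is smaller than the leaf containing this system, so a
different choice of $\ell$ is needed.

\begin{thm}\label{C}
Let $n\ge3$, and let $\cO\subset\mathfrak{so}(n)$ be a regular adjoint orbit
with no eigenvalue in $\rho+\Z$. For generic $u$ and $V\in\cO$, the quadratic
equations (\ref{quad}) below define a finite nonempty set of polynomial rows
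$\ell(z)$, up to a constant factor. For each of them the scalar reduction of
(\ref{okubo}) has exactly $g_0$ apparent singularities. The algebraic functions
$q_s,p_s$ are local coordinates on $\cO$ with
$\kappa(V)=\sum_{s=1}^{g_0}dp_s\wedge dq_s$, and the equations (\ref{DE}) take
the form (\ref{ham}).
\end{thm}

We make no claim of rationality in Theorem \ref{C}, and we do not treat the
remaining orbits.

Let us compare these results with earlier work. In rank two, canonical
coordinates given by apparent singularities go back to Garnier, Okamoto
\cite{Ok} and Iwasaki \cite{Iw}; Komyo, Loray, Saito and Szab\'o \cite{KLSS}
extended them to irregular connections on curves. For simple spectra the
reconstruction of the scalar equation was studied further by Szab\'o \cite{Sz}
and Ivanics \cite{Iv}, and Babich \cite{Ba} found rational Darboux coordinates
of another kind. Dimakis, Dinh and Xu \cite{DDX} treat arbitrary rank on compact
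curves without punctures, and show that simple apparent singularities define
Lagrangian correspondences. Theorem \ref{main} below is an identity of the same
nature.

The closest results on multiple eigenvalues known to us are the following.
Oshima \cite{Os} developed the theory of scalar equations of arbitrary spectral
type, which covers the rigid case $g=0$. The conditions (\ref{Dtau}) below are
his. Matsumoto \cite{Ma} gave a global description, by one apparent singularity
and its dual parameter, of the two-dimensional moduli spaces of spectral types
$(2^2,1^4,1^4)$ and $(3^2,2^3,1^6)$. In those cases he observed that the surplus
zeros of the Wronskian sit at the poles. The idea of using the unique section
of a bundle of Euler characteristic one appears in unpublished work of Saito and
Szab\'o, which we know through \cite{KLSS,Ma}. Rains \cite{Ra1,Ra2} treats
difference and differential equations as sheaves on noncommutative surfaces,
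and for Euler characteristic $\pm1$ he obtains birational maps to deformed
Hilbert schemes. The birationality in Theorem \ref{B} should be regarded as an
explicit form of that phenomenon. To our knowledge the canonical form
(\ref{ham}) on arbitrary leaves, including those with $d>1$, and Theorem
\ref{C} are new.

The proofs rest on one observation. The formula $\omega=\sum dp_s\wedge dq_s$
holds for {\it every} scalar reduction, with one term for each apparent
singularity, whatever its multiplicity. Since $\omega$ is nondegenerate, there
are generically at least $g$ apparent singularities. So it is enough to find a
reduction with at most $g$ of them, and the general position statements then
follow.

Section 2 contains the local theory. In Section 3 we compute the symplectic form
in terms of an arbitrary scalar reduction. Theorem \ref{A} and the first part of
Theorem \ref{B} are proved in Section 4, and Theorem \ref{C} in Section 5. The
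second part of Theorem \ref{B} is proved in the Appendix.

\section{Local theory for arbitrary conjugacy classes.}

Throughout, $x$ is the local coordinate $z-a$ at a finite point $a$, and $x=1/z$
at infinity. We put $\theta=x\,d/dx$. We write $\lambda\preceq\mu$ if
$\mu-\lambda$ is a nonnegative integer, and $\lambda\prec\mu$ if it is a
positive integer.

\subsection{Types and Levelt bases.}

A {\it type} is a list $\tau=((\lambda_1,m_1),\dots,(\lambda_r,m_r))$ of complex
numbers $\lambda_j$, not necessarily distinct, and positive integers $m_j$ with
sum $m$. We always order it so that $\lambda_j\preceq\lambda_i$ whenever $i<j$
and $\lambda_i-\lambda_j\in\Z$. Put
$$
\Lambda={\rm diag}(\lambda_1I_{m_1},\dots,\lambda_rI_{m_r}),\qquad
\|\tau\|=\sum_jm_j^2 .
$$
Among the matrices commuting with $e^{2\pi i\Lambda}$, let $P$ be the group of
invertible block upper triangular ones and $\mathfrak n$ the space of strictly
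block upper triangular ones. Then $\dim P-\dim\mathfrak n=\|\tau\|$. For
$h\in P$ the matrix $x^\Lambda hx^{-\Lambda}$ is holomorphic and invertible at
$x=0$.

Let $e_{j,1},\dots,e_{j,m_j}$ be the standard basis of the $j$-th block. Define
$N\in\mathfrak n$ by $Ne_{j,i}=e_{j',i}$, where $j'<j$ is the largest index with
$\lambda_{j'}-\lambda_j\in\Z$ and $m_{j'}\ge i$. If there is no such index, put
$Ne_{j,i}=0$. The Jordan chains of $N$ are thus labelled by a class in $\C/\Z$
and an index $i$. Put
$$
T_\tau=e^{2\pi i\Lambda}e^{2\pi iN}.
$$
On each eigenspace of $e^{2\pi i\Lambda}$, the Jordan partition of $N$ is dual
to the partition formed by the corresponding $m_j$. Hence the centralizer of
$T_\tau$ has dimension $\|\tau\|$, and every invertible matrix is conjugate to
some $T_\tau$. Moreover, the conjugacy class of $T_\tau$ does not change under a
{\it shift} of $\tau$, that is, when integers are added to the $\lambda_j$ and
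the list is reordered.

\begin{lm}\label{rich}
For $R\in\mathfrak n$ the centralizer of $e^{2\pi i\Lambda}e^{2\pi iR}$ has
dimension at least $\|\tau\|$. If equality holds, then $R$ is conjugate to $N$
under $P$. The centralizer of $T_\tau$ in $GL_m$ is contained in $P$.
\end{lm}

\begin{proof}
The stabilizer of $R$ in $P$ lies in the centralizer and has dimension at least
$\dim P-\dim\mathfrak n$. In the case of equality the $P$-orbit of $R$ is open
in $\mathfrak n$. This applies to $N$, and there is only one open orbit. The
centralizer of $T_\tau$ is connected and has the same dimension as the
stabilizer of $N$ in $P$, so they coincide.
\end{proof}

The type of a conjugacy class $\cO\ni C$ consists of the pairs
$$
\big(\lambda,\ \dim\ker(C-\lambda)^i-\dim\ker(C-\lambda)^{i-1}\big),
\qquad i=1,2,\dots,
$$
with nonzero second entry. For this type $\dim\cO=m^2-\|\tau\|$, and $\cO$
contains a matrix $\Lambda+R_0$ with $R_0\in\mathfrak n$, $[\Lambda,R_0]=0$. Fix
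$R_0$. Levelt's theorem (\cite{Le}; see \cite[Section 2.1]{DM}) says that a
system $d\Phi/dx=(C/x+O(1))\Phi$ with $C\in\cO$ has a fundamental matrix
\begin{equation}\label{levelt}
G(x)x^\Lambda x^R,\qquad R=R_0+R_1+\dots\in\mathfrak n,\qquad
[\Lambda,R_j]=jR_j,
\end{equation}
where $G$ is holomorphic and invertible. Once $G(0)$ is chosen, the other Taylor
coefficients of $G$ and the $R_j$ are found recursively by inverting constant
linear operators. So $G$ and $R$ can be taken locally holomorphic in any
parameters. In an algebraic family their coefficients can be taken rational.

\begin{df}\label{lattice}
A {\it basis of type $\tau$} at a regular singularity is a fundamental matrix
$\Phi=G(x)x^\Lambda x^N$ with meromorphic $G$. The {\it lattice of type $\tau$}
consists of the meromorphic rows $\ell$ for which $\ell G$ is holomorphic.
\end{df}

Such a basis exists if and only if the local monodromy is conjugate to $T_\tau$.
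Any other one is $\Phi h=G\cdot(x^\Lambda hx^{-\Lambda})x^\Lambda x^N$, where
$h$ commutes with $T_\tau$. By Lemma \ref{rich}, $h\in P$. So the lattice does
not depend on the basis.

\subsection{The scalar equation near a pole.}

Put $[\theta]_b=\theta(\theta-1)\cdots(\theta-b+1)$ for $b>0$ and
$[\theta]_b=1$ for $b\le0$. Define
\begin{equation}\label{Dtau}
\pi_e(\theta)=\prod_j[\theta-\lambda_j]_{m_j-e},\qquad
\cD_\tau=\Big\{\sum_{e\ge0}x^eb_e(\theta):\ \deg b_e\le m,\ \
\pi_e\text{ divides }b_e\Big\}.
\end{equation}
Let $\Phi$ be a basis of type $\tau$ and let $\ell$ belong to the lattice.
Suppose that the entries of $y=\ell\Phi$ are linearly independent, and let
$\cL=\theta^m+\dots$ be the operator annihilating them.

\begin{lm}\label{expo}
The exponents of $\cL$ have the form $\lambda_j+n_{j\nu}$, $0\le\nu<m_j$, with
integers $n_{j\nu}\ge\nu$. If $n_{j\nu}=\nu$ for all $j,\nu$, then
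$\cL\in\cD_\tau$.
\end{lm}

In the latter case we call the exponents {\it minimal}.

\begin{proof}
We construct operators $\cL_j=\theta^{m_j}+\dots$ with holomorphic coefficients
such that the kernel of $\cL_j\cdots\cL_1$ is spanned by the entries of $y$ in
the first $j$ blocks. The entries in the $j$-th block lie in
$x^{\lambda_j}\C\{x\}[\log x]$. Modulo the earlier blocks, the monodromy
multiplies them by $e^{2\pi i\lambda_j}$. So their images under
$\cL_{j-1}\cdots\cL_1$ contain no logarithms, and span an $m_j$-dimensional
subspace of $x^{\lambda_j}\C\{x\}$. This subspace has a basis with orders
$\lambda_j+n_{j\nu}$, where $0\le n_{j0}<n_{j1}<\cdots$. Let $\cL_j$ be its
annihilator. Its coefficients are holomorphic by the Fuchs criterion. Then
$\cL=\cL_r\cdots\cL_1$, and the first claim follows because indicial polynomials
multiply.

If $n_{j\nu}=\nu$, then $\cL_j=x^{\lambda_j+m_j}M_jx^{-\lambda_j}$, where
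$M_j=\pal_x^{m_j}+\dots$ has holomorphic coefficients. A monomial $x^a\pal_x^b$
of $M_j$ contributes $x^{m_j+a-b}[\theta-\lambda_j]_b$. Thus
$\cL_j=\sum_ex^ec_{j,e}(\theta)$ with $c_{j,e}$ divisible by
$[\theta-\lambda_j]_{m_j-e}$. The coefficient of $x^e$ in $\cL$ is a sum of
products
$$
\prod_jc_{j,e_j}(\theta+e_1+\dots+e_{j-1}),\qquad e_1+\dots+e_r=e.
$$
The $j$-th factor vanishes at $\theta=\lambda_j+\nu$ for $0\le\nu<m_j-e$. So
each product is divisible by $\pi_e$.
\end{proof}

Multiplication by $\Phi$ identifies the formal completion of the lattice with
$\hat\cE=\C[[x]]^m\,x^\Lambda x^N$. Scalar operators act on these rows entry by
entry.

\begin{lm}\label{image}
If the exponents of $\cL$ are minimal, then
$\tilde\cL\hat\cE\subset\cL\hat\cE$ for every $\tilde\cL\in\cD_\tau$.
\end{lm}

\begin{proof}
We find a subspace of codimension at least $\|\tau\|$ that contains all the
images $\tilde\cL\hat\cE$, and we show that $\cL\hat\cE$ has codimension at most
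$\|\tau\|$. Since $\cL\in\cD_\tau$, this proves the lemma.

Let $C_\mu$ be the space of constant rows supported in the blocks with
$\lambda_j\preceq\mu$. It is stable under right multiplication by $N$. We have
$\hat\cE=\prod_\mu x^\mu C_\mu x^N$, and $\theta$ acts on the $\mu$-th factor by
$c\mapsto c(\mu+N)$. The polynomial $\pi_e$ vanishes at $\mu-e$ to the order
$$
r_e=\#\{j:\ \lambda_j\preceq\mu-e,\ \ \mu\prec\lambda_j+m_j\}.
$$
So the $\mu$-th component of any element of $\tilde\cL\hat\cE$ lies in
$C_\mu^+=\sum_{e\ge0}C_{\mu-e}N^{r_e}$.

All these spaces split according to the Jordan chains of $N$. In the $i$-th
chain of the class of $\mu$, the space $C_{\mu-e}$ has dimension
$\#\{j:m_j\ge i,\ \lambda_j\preceq\mu-e\}$. Every $j$ counted here is either
counted in $r_e$ or satisfies $\lambda_j+m_j\preceq\mu$. Hence, in this chain,
$C_{\mu-e}N^{r_e}$ has dimension at most
$\#\{j:m_j\ge i,\ \lambda_j+m_j\preceq\mu\}$. The invariant subspaces of a
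Jordan block are nested, so the same bound holds for the sum over $e$. Adding
over the chains, we get
$$
\dim C_\mu/C_\mu^+\ \ge\sum_{j:\ \lambda_j\preceq\mu\prec\lambda_j+m_j}m_j .
$$
The sum of the right hand sides over $\mu$ is $\|\tau\|$. So
$\prod_\mu x^\mu C_\mu^+x^N$ is the required subspace.

For large $c$ the operator $\pi_0(\theta)$ is invertible on every factor of
$x^c\hat\cE$. Therefore $\cL=\pi_0(\theta)+O(x)$ is bijective on $x^c\hat\cE$,
and its kernel and cokernel on $\hat\cE$ have the same dimension. An element of
the kernel is a row of formal solutions, so it equals $yh$ with a constant
matrix $h$. Both $y$ and $yh$ have monodromy $T_\tau$, hence $h$ commutes with
$T_\tau$. So the kernel has dimension at most $\|\tau\|$.
\end{proof}

\subsection{The scalar equation near a simple apparent singularity.}

\begin{lm}\label{simple}
Let the apparent singularity $q$ be a simple zero of the Wronskian $W$ of
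(\ref{scal}), and let $p$ be given by (\ref{pH}). Then the $a_j$ have at most
simple poles at $q$, the exponents are $0,\dots,m-2,m$, and
$$
L\,\C[[x]]=\C\,(x^{-1}+p)+x\,\C[[x]].
$$
\end{lm}

\begin{proof}
By Cramer's rule $Wa_j$ is holomorphic, and $a_1=W'/W$. So the indicial
polynomial is $[\theta]_{m-1}(\theta-m)$. It follows that
$\C[[x]]=\ker L\oplus\C x^{m-1}\oplus x^{m+1}\C[[x]]$, and that $L$ maps the last
summand onto $x\C[[x]]$. Finally,
$$
-Lx^{m-1}/(m-1)!=a_1+xa_2+O(x)=x^{-1}+p+O(x).\qedhere
$$
\end{proof}

\section{Symplectic structure and scalar reductions.}

\subsection{The residue form.}

As in \cite{DM}, we use Krichever's form \cite{Kr}. We prove the properties we
need, since resonances cannot be excluded here.

Consider a holomorphic family of systems $\Phi'=A(z;t)\Phi$ with rational
coefficients, and put $D\phi=\phi'+[\phi,A]$. Tangent vectors $\delta$ to the
space of parameters act at fixed $z$. Suppose that near every point
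$a\in\mathbb P^1$ the equations $D\phi_i=\delta_iA$, $i=1,2$, have meromorphic
solutions. Define
$$
\Omega_a(\delta_1,\delta_2)=\res_a\tr(\phi_1D\phi_2)\,dz,\qquad
\Omega=\sum_{a\in\mathbb P^1}\Omega_a .
$$
The identity $\tr(\phi_1D\phi_2)+\tr(\phi_2D\phi_1)=(\tr\phi_1\phi_2)'$ shows
that $\Omega_a$ is skew-symmetric and independent of the choice of the $\phi_i$.
It vanishes at nonsingular points, where the $\phi_i$ can be taken holomorphic.

\begin{lm}\label{gauge}
The form $\Omega$ is invariant under rational gauge transformations depending
holomorphically on $t$. If $\delta A=DB$ with a rational matrix $B(z)$, then
$\delta$ lies in the kernel of $\Omega$.
\end{lm}

\begin{proof}
Under $\Phi\mapsto\Gamma\Phi$ we may replace $\phi_i$ by
$\Gamma(\phi_i+\gamma_i)\Gamma^{-1}$, where
$\gamma_i=\Gamma^{-1}\delta_i\Gamma$. This adds to $\Omega_a$ the term
\begin{equation}\label{change}
\res_a\tr\big(\gamma_1\delta_2A-\gamma_2\delta_1A+\gamma_1D\gamma_2\big)dz .
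\end{equation}
For rational $\Gamma$ these residues sum to zero. In the second claim,
$\Omega(\delta,\delta_2)$ is the sum of the residues of the rational form
$\tr(B\,\delta_2A)dz$.
\end{proof}

\begin{lm}\label{fixed}
Let $A=C(t)/x+O(1)$ near a point $a$ that does not depend on $t$. Suppose that
the conjugacy classes of $C(t)$ and of the local monodromy are constant. Then
the $\phi_i$ exist, and $\Omega_a=\kappa(C)$.
\end{lm}

\begin{proof}
Take the fundamental matrix (\ref{levelt}). Since the class of the monodromy is
constant, locally $R(t)=h(t)R_*h(t)^{-1}$, where $R_*=R(t_0)$ and $h(t)$
commutes with $e^{2\pi i\Lambda}$.

Consider first the system $A^0=(\Lambda+x^\Lambda Rx^{-\Lambda})/x$, which has
the fundamental matrix $x^\Lambda h\,x^{R_*}$. For it we may take
$\phi_i=x^\Lambda(\delta_ih\,h^{-1})x^{-\Lambda}$, and we obtain
$$
\Omega_a^0=\kappa(R)=-d\vartheta,\qquad \vartheta=\tr(R_*h^{-1}dh).
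$$
This form vanishes by a standard argument (cf.\ \cite[Section 3.3]{CG}). On a
dense open set of parameters $h(t)$ stays in one Bruhat cell. There
$h=b_1wb_2$, with upper triangular $b_1(t),b_2(t)$ and a constant permutation
matrix $w$. As $R$ and $R_*$ are strictly upper triangular,
$$
\vartheta=\tr(R\,db_1\,b_1^{-1})+\tr(R_*b_2^{-1}db_2)=0 .
$$

Now apply (\ref{change}) with $\Gamma=G$. The $\gamma_i$ are holomorphic. So are
the $\delta_iA^0$, because the residue $\Lambda+R_0$ is constant. Therefore
$\Omega_a=\tr\big(\gamma_1(0)[\gamma_2(0),\Lambda+R_0]\big)=\kappa(C)$.
\end{proof}

For a moving point $a=a(t)$, denote by $\tilde\delta$ the variation at fixed
$x=z-a$, and by $\tilde\phi_i$, $\tilde\Omega_a$ the corresponding objects.

\begin{lm}\label{moving}
We have $\Omega_a=\tilde\Omega_a+dh_a\wedge da$, where
$h_a=\frac12\res_a\tr A^2\,dz$.
\end{lm}

\begin{proof}
Since $\delta_iA=\tilde\delta_iA-A'\delta_ia$ and $DA=A'$, we may take
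$\phi_i=\tilde\phi_i-A\,\delta_ia$. Expand $\tr(\phi_1\delta_2A)$ and use
$$
\res\tr(A\tilde\delta_iA)=\delta_ih_a,\qquad
\res\tr(\tilde\phi_1A')=-\res\tr(A\,D\tilde\phi_1)=-\delta_1h_a,\qquad
\res\tr(AA')=0.\qedhere
$$
\end{proof}

Consider a family of systems (\ref{fuchs}) in which the classes of the residues
and of the local monodromies are constant. The last two lemmas give
\begin{equation}\label{OmF}
\Omega=\omega+\sum_{k=1}^ndH_k\wedge du_k,\qquad
H_k=\sum_{1\le l\le n,\ l\ne k}\frac{\tr A_kA_l}{u_k-u_l}.
\end{equation}

\subsection{The basic identity.}

\begin{thm}\label{main}
Consider a holomorphic family of systems in $\cX$ with constant classes of local
monodromy, together with a holomorphic family of rows $\ell(z)$. Suppose that the
apparent singularities are pairwise distinct holomorphic functions
$q_1,\dots,q_b$. Their multiplicities may be arbitrary. Then
\begin{equation}\label{basic}
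\omega+\sum_{k=1}^ndH_k\wedge du_k
=\sum_{s=1}^bdp_s\wedge dq_s-\sum_{k=1}^nd\cH_k\wedge du_k .
\end{equation}
\end{thm}

\begin{proof}
The gauge transformation $\Gamma_\ell$ takes $A$ to the companion matrix
$\mathcal A$ of (\ref{scal}). By Lemma \ref{gauge} and (\ref{OmF}), the left
hand side is the form $\Omega$ of $\mathcal A$.

Let $a$ be one of the points $q_s,u_k,\infty$. The passage from
$(y,y',\dots,y^{(m-1)})$ to $(y,\theta y,\dots,\theta^{m-1}y)$ is a gauge
transformation depending only on $x$. By (\ref{change}) it does not affect
$\tilde\Omega_a$. The new system has a simple pole, whose residue is the
companion matrix of the indicial polynomial. The exponents are continuous in $t$
and fixed modulo $\Z$, so this residue is constant. Lemma \ref{fixed} gives
$\tilde\Omega_a=0$. It remains to apply Lemma \ref{moving} at the finite points
and to note that $\frac12\tr\mathcal A^2=a_2+\frac12a_1^2$.
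\end{proof}

\begin{cor}\label{lower}
Let $\cB\subset\cX$ be a smooth irreducible locally closed subvariety on which
$u$ is a submersion. Suppose that $\omega$ has rank $2b$ on the fibres of $u$.
Then, in any algebraic family of pairs $(A,\ell)$ with $A\in\cB$, all pairs lying
over a generic point of $\cB$ have at least $b$ apparent singularities.
\end{cor}

\begin{proof}
The pairs with fewer apparent singularities form a constructible set. If it
dominated $\cB$, it would contain a holomorphic section over an open subset of
$\cB$. After shrinking this subset, Theorem \ref{main} applies. Restricting
(\ref{basic}) to a fibre of $u$, we would find that $\omega$ has rank less than
$2b$.
\end{proof}

\begin{cor}\label{darboux}
In Theorem \ref{main}, suppose that $u$ is a submersion whose fibres have
dimension $2b$, and that $\omega$ is nondegenerate on them. Then $(q,p,u)$ are
local coordinates, and $\omega=\sum dp_s\wedge dq_s$ on the fibres. A vector
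field $\delta$ with $\delta u_l=\delta_{kl}$ and $\delta A=DB$, $B$ rational, is
given by (\ref{ham}).
\end{cor}

\begin{proof}
On a fibre, $(\sum dp_s\wedge dq_s)^b=\omega^b$ does not vanish, which gives the
first claim. By Lemma \ref{gauge}, the contraction of $\delta$ with the right
hand side of (\ref{basic}) is zero. Its coefficients at $dp_s$ and $dq_s$ give
(\ref{ham}).
\end{proof}

\section{Darboux coordinates on an arbitrary leaf.}

The degree of an invariant subbundle of (\ref{fuchs}) is a sum of eigenvalues of
the residues, so it takes finitely many values. By properness of the Quot
scheme, reducibility of the monodromy is therefore a Zariski closed condition.
So $\cX$ is smooth and irreducible, and Corollary \ref{lower} applies to
$\cB=\cX$ with $b=g$.

\subsection{The number of apparent singularities.}

The matrices $R$ in (\ref{levelt}) can be chosen rationally on $\cX$. Hence the
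classes of the local monodromies are constant on a dense Zariski open set. Call
a collection of types $\btau=(\tau_1,\dots,\tau_n,\tau_\infty)$
{\it compatible} if the matrices $T_{\tau_k}$ represent these classes.

For compatible $\btau$ and a generic system, let $\cE$ be the vector bundle on
$\mathbb P^1$ whose local sections are the rows that lie in the lattice of type
$\tau_k$ at the $k$-th singular point and are holomorphic elsewhere. A basis of
type $\tau_k$ is obtained from (\ref{levelt}) by reducing $R$ to a Jordan form,
which can be done over the function field of $\cX$. So $H^0(\cE)$ is defined by
finitely many linear equations with coefficients rational on $\cX$. Put
$$
c_k=\tfrac12(m^2-\|\tau_k\|),\qquad g(\btau)=\sum_kc_k-m^2+1,\qquad
\chi=m-\sum_k\tr\Lambda_k ,
$$
$$
\Delta(z;\ell)=\det\Gamma_\ell(z)
\prod_{k=1}^n(z-u_k)^{c_k+\tr A_k-\tr\Lambda_k}.
$$

\begin{lm}\label{count}
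The Euler characteristic of $\cE$ is $\chi$. For $0\ne\ell\in H^0(\cE)$ the
function $\Delta$ is a nonzero polynomial of degree at most $g(\btau)+\chi-1$.
If it has this degree and does not vanish at any $u_k$, then the exponents of
$L$ at $u_1,\dots,u_n,\infty$ are minimal.
\end{lm}

\begin{proof}
Let $G_kx^{\Lambda_k}x^{N_k}$ be a basis of type $\tau_k$. The rows of
$G_k^{-1}$ generate the lattice, and $\det G_k$ has order
$\tr A_k-\tr\Lambda_k$. Summing over $k$ gives $\deg\cE=-\sum_k\tr\Lambda_k$.

Up to a constant factor the Wronskian is
$$
W=\det\Gamma_\ell\det\Phi=\Delta\prod_{k=1}^n(z-u_k)^{\tr\Lambda_k-c_k}.
$$
Let $\sigma_k$ be the sum of the exponents of $L$ at the $k$-th point. Then $W$
has order $\sigma_k-\binom m2$ at $u_k$ and behaves like
$z^{-\sigma_\infty-\binom m2}$ at infinity. By Lemma \ref{expo},
$$
\varepsilon_k:=\sigma_k-\tr\Lambda_k-\binom m2+c_k
$$
is a nonnegative integer, which vanishes only for minimal exponents. So $\Delta$
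has order $\varepsilon_k$ at $u_k$, and its degree is
$$
\sum_k(c_k-\tr\Lambda_k)-m(m-1)-\varepsilon_\infty
=g(\btau)+\chi-1-\varepsilon_\infty.\qedhere
$$
\end{proof}

The coefficients of $\Delta$ are forms of degree $m$ in $\ell$. So, for
$\chi\ge1$, the set
\begin{equation}\label{Sigma}
\Sigma=\{[\ell]\in\mathbb PH^0(\cE):\ \deg\Delta\le g(\btau)\}
\end{equation}
is cut out by at most $\chi-1$ homogeneous equations in a projective space of
dimension at least $\chi-1$. {\it It is therefore not empty.}

Let $\btau^0$ consist of the types of the classes $\cO_k$. Note that
$g(\btau^0)=g$.

\begin{lm}\label{generic}
The collection $\btau^0$ and all its shifts are compatible. For a generic system
the factor $G$ in any basis of type $\tau_k^0$ is holomorphic and invertible.
\end{lm}

\begin{proof}
Take any compatible $\btau$. Subtracting a large integer from all its exponents
at infinity, we may assume that $\chi\ge1$. Since $\Sigma\ne\emptyset$, Corollary
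\ref{lower} gives $g(\btau)\ge g$, that is,
$\sum\|\tau_k\|\le\sum\|\tau_k^0\|$. On the other hand, $\|\tau_k\|$ is the
dimension of the centralizer of the local monodromy. Lemma \ref{rich}, applied
to (\ref{levelt}), gives $\|\tau_k\|\ge\|\tau_k^0\|$. So equality holds for each
$k$, and $R=hNh^{-1}$ with $h\in P$. Multiplying (\ref{levelt}) on the right by
$h$, we get a basis of type $\tau_k^0$ with holomorphic invertible $G$. By the
discussion after Definition \ref{lattice}, all bases of this type have that
property.
\end{proof}

\begin{thm}\label{shift}
Let $\btau$ be any shift of $\btau^0$ with $\chi\ge1$. For a generic system
$H^1(\cE)=0$ and $\Sigma$ is finite and nonempty. For $[\ell]\in\Sigma$ the
polynomial $\Delta$ has $g$ simple zeros, all different from the $u_k$. The
$(q_s,p_s)$ are local Darboux coordinates on the leaf, and the Schlesinger
equations take the form (\ref{ham}).
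\end{thm}

\begin{proof}
We have $g(\btau)=g$. By Corollary \ref{lower}, for a generic system every
$[\ell]\in\Sigma$ has at least $g$ apparent singularities. They are zeros of the
nonzero polynomial $\Delta$, whose degree is at most $g$. This proves the claim
about the zeros. In particular the coefficient of $z^g$ in $\Delta$ has no zero
on the projective variety $\Sigma$. So $\Sigma$ is finite. This forces
$\dim H^0(\cE)=\chi$, that is, $H^1(\cE)=0$.

Over a dense Zariski open set, the sets $\Sigma$ form an unramified covering.
Choose a sheet over a local slice for the action of $PGL_m$. On the slice the
Schlesinger equations read $\pal A/\pal u_k=DB$, where $B$ is the sum of
$-A_k/(z-u_k)$ and a matrix independent of $z$. Now apply Corollary
\ref{darboux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\btau=\btau^0$. By Lemma \ref{generic} the bundle $\cE$ is trivial, its
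sections are the constant rows, and $\chi=m$. The statements follow from Lemma
\ref{count}, Theorem \ref{shift}, Lemma \ref{simple} and Corollary \ref{lower}.
\end{proof}

\subsection{Special Fuchsian equations and the inverse transformation.}

Let $(\lambda_{kj},m_{kj})$ be the entries of $\tau_k^0$. Adding integers
$\nu_{kj}$ to the $\lambda_{kj}$ gives $\chi=m-\sum m_{kj}\nu_{kj}$. The greatest
common divisor of the $m_{kj}$ is $d$. Assume now that $d=1$, and fix a shift
$\btau$ with
$$
\sum_{k,j}m_{kj}\nu_{kj}=m-1 .
$$
Then $\chi=1$. By Theorem \ref{shift}, for a generic system $H^0(\cE)$ is spanned
by one row $\ell(z)$. This is the row of Theorem \ref{B}.

\begin{df}\label{special}
An operator $\tilde L=\pal_z^m+\dots$ with rational coefficients is
{\it special} for the data $(q,p,u)$ if the following conditions hold.

1. Its coefficients have no finite poles except the $u_k$ and at most simple
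poles at the $q_s$.

2. $(z-u_k)^m\tilde L\in\cD_{\tau_k}$ at $u_k$, and
$(-z)^m\tilde L\in\cD_{\tau_\infty}$ at infinity.

3. At $q_s$ one has $\tilde Lx^j\in\C(x^{-1}+p_s)+x\C[[x]]$ for $j=0,\dots,m$.
\end{df}

These conditions form a finite system of inhomogeneous linear equations, with
coefficients rational in $(q,p,u)$, for the partial fraction expansions of the
coefficients of $\tilde L$. For $j>m$ condition 3 follows from condition 1.

\begin{thm}\label{unique}
For a generic system, the scalar reduction $L$ along $\ell$ is the only special
operator for its data $(q,p,u)$.
\end{thm}

\begin{proof}
By Theorem \ref{shift} and Lemma \ref{count} the exponents of $L$ are minimal.
So $L$ is special by Lemmas \ref{expo} and \ref{simple}. Let $\tilde L$ be
another special operator.

A scalar operator $M=\sum b_j\pal_z^j$ acts on rows by $Mv=\sum b_j\nabla^jv$,
so that $(Mv)\Phi=M(v\Phi)$. Its adjoint acts on columns by
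$M^*w=\sum(A-\pal_z)^j(b_jw)$. Integration by parts gives
$$
\res_a(Mv)w\,dz=\res_av(M^*w)\,dz .
$$
At every point $a\in\mathbb P^1$ the completed stalk of $\cE$ satisfies
\begin{equation}\label{incl}
\tilde L\hat\cE_a\subset L\hat\cE_a .
\end{equation}
At $u_k$ and $\infty$ this is Lemma \ref{image}. At $q_s$ it is Lemma
\ref{simple}. At the other points $L$ maps $\C[[x]]$ onto itself.

Let $f$ be the last column of $\Gamma_\ell^{-1}$. Then $f=\Phi\eta$, where $\eta$
is the last column of the inverse of the Wronskian matrix $\Gamma_\ell\Phi$. As
is classical, the entries of $\eta$ form a basis of solutions of the equation
adjoint to (\ref{scal}). Since $M^*(\Phi\eta)=\Phi M^*\eta$, where on the right
$M^*$ is the usual adjoint, we have $L^*f=0$.

Consider the rational column $w=\tilde L^*f$. For $v\in\hat\cE_a$ write
$\tilde Lv=Lv_1$, using (\ref{incl}). Then
$$
\res_avw\,dz=\res_a(Lv_1)f\,dz=\res_av_1(L^*f)\,dz=0 .
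$$
As $\hat\cE_a$ is a $\C[[x]]$-module, all the forms $vw\,dz$ are regular at $a$.
Thus $w\,dz$ is a global section of $\cE^*\otimes K_{\mathbb P^1}$. By Serre
duality and $H^1(\cE)=0$, we get $w=0$, that is, $\tilde L^*\eta=0$. So
$\tilde L^*$ and $L^*$ have the same leading term and $m$ independent common
solutions. Hence $\tilde L=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, part 1]
In view of Theorems \ref{shift} and \ref{unique}, it remains to invert the map
$A(z)\mapsto(\{(q_s,p_s)\},u)$. It is rational because $[\ell]$ depends
rationally on the system.

Two generic systems with the same image have the same scalar reduction. So they
are related by the rational gauge transformation
$C(z)=\tilde\Gamma_{\tilde\ell}^{-1}\Gamma_\ell$. Being a ratio of fundamental
matrices, $C$ is holomorphic away from the $u_k$ and $\infty$. It takes a basis
of type $\tau_k^0$ to a basis of the same type. By Lemma \ref{generic} it is
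holomorphic at these points too, hence constant. So the map is generically
injective on $\cM$. Its source and target are irreducible of dimension $2g+n$,
so it is birational.

Finally, fix $z_0\in\C$. Generically $z_0$ differs from all $u_k$ and $q_s$. The
matrices $\Gamma_\ell(z_0)A_k\Gamma_\ell(z_0)^{-1}$ do not change when $\ell$ is
rescaled or the system is conjugated. They are therefore rational functions on
$\cM$, and they give the required $A_k(q,p,u)$.
\end{proof}

\subsection{Examples.}

\begin{ex}\label{exDM}
Let $A_\infty$ have a simple eigenvalue $\lambda$. Add $1$ to all the other
exponents at infinity. This respects the order of the type and gives $\chi=1$. A
section of $\cE$ is a constant row such that $\ell G_\infty(0)$ is supported in
the block of $\lambda$, that is, a left eigenvector of $A_\infty$. So the theorem
of \cite{DM} holds, with the same coordinates and Hamiltonians, when this one
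eigenvalue is simple and the classes are otherwise arbitrary. The excess of
apparent singularities noted in \cite{DM} is absorbed at the poles, where an
entry $(\lambda_j,m_j)$ produces the exponents
$\lambda_j,\dots,\lambda_j+m_j-1$.
\end{ex}

\begin{ex}
Let $m=5$, $n=4$, and let all five residues be semisimple with multiplicities
$(3,2)$. Then $g=6$, $d=1$, and no eigenvalue is simple. Add $1$ to the double
eigenvalues of $A_1$ and $A_2$. Then $\chi=1$, and $\ell$ is the constant row
annihilating the two corresponding eigenplanes.
\end{ex}

\section{Semisimple Frobenius manifolds.}

In this section $m=n$, and we keep the hypotheses of Theorem \ref{C}. The system
(\ref{okubo}) has an invariant bilinear form, and we look for a row whose first
derivatives are isotropic for it. This is the classical description of
orthogonal and symplectic opers by scalar operators \cite{DS}. Arinkin \cite{Ar}
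proved that irreducible connections admit oper structures with apparent
singularities. What we need is the sharp number of these singularities.

\subsection{The associated Fuchsian system.}

Let $E_k$ be the diagonal matrix units. The residues of (\ref{okubo}) are
$A_k=E_k(\rho-V)$ and $A_\infty=V-\rho$. Since $\rho\ne0$, each $A_k$, $k\le n$,
is semisimple with eigenvalues $\rho,0,\dots,0$. We have
$\delta_iA_k=[\xi_i,A_k]$ with $\xi_i=\rho^{-1}E_k\delta_iV$, and
$\xi_1\xi_2=\xi_2\xi_1=0$. So $\kappa(A_k)=0$, and
\begin{equation}\label{omV}
\omega=\kappa(V).
\end{equation}
For $l\ne k$ one has $[V_k,E_l]=(E_lVE_k-E_kVE_l)/(u_l-u_k)$. Therefore
(\ref{DE}) implies
$$
\frac{\pal A_l}{\pal u_k}=[V_k,A_l]+\frac{[A_l,A_k]}{u_l-u_k},\qquad
\frac{\pal A_\infty}{\pal u_k}=[V_k,A_\infty],
$$
which means that
\begin{equation}\label{lax}
\frac{\pal A}{\pal u_k}=D\Big(V_k-\frac{A_k}{z-u_k}\Big).
\end{equation}

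Put $Z=z-U$ and $B_j=\rho-j-V$. The $B_j$, $j\in\Z$, are invertible by
hypothesis, and $B_j^T=-B_{n-2-j}$ by the choice of $\rho$. Define
$$
S_i=B_i^{-1}ZB_{i+1}^{-1}Z\cdots ZB_{n-2}^{-1}\quad(0\le i\le n-2),\qquad
S_{n-1}=Z^{-1}.
$$
For $i\le n-2$ this is a polynomial in $z$ of degree $n-2-i$.

\begin{lm}\label{form}
For a fundamental matrix $\Phi$ of (\ref{okubo}), the matrix
$J=\Phi^TS_0^{-1}\Phi$ is constant and invertible, and $J^T=(-1)^{n-1}J$.
Moreover $\Phi^{(i)}J^{-1}\Phi^T=S_i$ for $0\le i\le n-1$.
\end{lm}

\begin{proof}
Differentiating (\ref{okubo}) gives $Z\Phi^{(j+1)}=B_j\Phi^{(j)}$. Hence
$\Phi^{(i)}=S_iS_0^{-1}\Phi$, which is the last claim. In particular
$J=\Phi^TZ\Phi^{(n-1)}$, so
$$
J'=\Phi^T(B_0^T+1+B_{n-1})\Phi^{(n-1)}=0 .
$$
The symmetry follows from $S_0^T=(-1)^{n-1}S_0$.
\end{proof}

\begin{lm}\label{irr}
For generic $(u,V)$ the monodromy of (\ref{okubo}) is irreducible.
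\end{lm}

\begin{proof}
The monodromy operators $T_1,\dots,T_n$ preserve the form $(\,,)$ defined by $J$.
By (\ref{levelt}), $T_k-1$ has rank at most one. The product of the $T_k$ has no
eigenvalue $1$, because $V-\rho$ has no integer eigenvalue. So the images of the
$T_k-1$ are lines that span the space of solutions. Hence
$T_kv=v-(v_k,v)v_k$ for a basis $v_1,\dots,v_n$, which can be chosen locally
holomorphic in $V$. The Gram matrix of this basis determines the monodromy
matrices. Its diagonal entries $1-\det T_k$ are fixed.

A nonzero invariant subspace contains some $v_k$, and with it every $v_l$ such
that $(v_l,v_k)\ne0$. So, if the monodromy is reducible, the Gram matrix is block
diagonal after a permutation. Such matrices depend on at most
$\binom n2-(n-1)<2g_0$ parameters.

Fix $u$, and suppose that the monodromy is reducible for all $V\in\cO$. Restrict
to an open set where the classes of the local monodromies are constant. It
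contains a smooth curve along which the Gram matrix is constant. Along this curve
the fundamental matrix $\Phi=(v_1,\dots,v_n)$ has constant monodromy, so
$\delta\Phi\,\Phi^{-1}$ is rational. By Lemma \ref{gauge}, (\ref{OmF}) and
(\ref{omV}), the tangent vector $\delta$ lies in the kernel of $\kappa(V)$. This
is impossible. Since irreducibility is Zariski open, the lemma follows.
\end{proof}

\subsection{The scalar reduction and its apparent singularities.}

Put $r=[(n-1)/2]$ and define $\nu$ as follows:
$$
\begin{array}{lll}
n=2r+1:&\quad\nu=r(r-1),&\quad g_0=r^2;\\[2pt]
n=2r+2:&\quad\nu=r(r-1)/2,&\quad g_0=r(r+1).
\end{array}
$$
Let $\ell(z)$ be a polynomial row of degree at most $\nu$, and let $y=\ell\Phi$.
By Lemma \ref{form},
$$
Q_j(z):=y^{(j)}J^{-1}y^T=\sum_{i=0}^j\binom ji\ell^{(j-i)}S_i\,\ell^T,
\qquad 0\le j\le n-1 .
$$
For $j\le n-2$ this is a polynomial of degree at most $2\nu+n-2-j$. Put
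$\Pi(z)=\prod_{k=1}^n(z-u_k)$. Then $F=\Pi\,Q_{n-1}$ is a polynomial of degree at
most $2\nu+n-1$. This bound equals $2g_0$ for odd $n$, and $g_0+1$ for even $n$.
We impose the equations
\begin{equation}\label{quad}
\begin{array}{l}
Q_{n-1-2i}(z)\equiv0,\qquad i=1,\dots,r,\\[2pt]
\text{and, for even $n$, the coefficient of $z^{g_0+1}$ in $F$ vanishes.}
\end{array}
\end{equation}
They are homogeneous and quadratic in the coefficients of $\ell$.

\begin{lm}\label{upper}
The equations (\ref{quad}) have a nonzero solution. Suppose that the monodromy is
irreducible. Then for every nonzero solution $F\ne0$, all apparent singularities
are zeros of $F$, and for odd $n$ the polynomial $F$ is a square. In particular
there are at most $g_0$ apparent singularities.
\end{lm}

\begin{proof}
The first line of (\ref{quad}) consists of
$\sum_{i=1}^r(2\nu+2i)=2r\nu+r(r+1)$ equations. The rows $\ell$ form a projective
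space of dimension $n(\nu+1)-1$. This equals $2r\nu+r(r+1)$ for odd $n$, and is
greater by one for even $n$. In both cases the total number of equations equals
the dimension, so a solution exists.

Put $Q_{a,b}=y^{(a)}J^{-1}(y^{(b)})^T$. Then
$$
Q_{a,b}'=Q_{a+1,b}+Q_{a,b+1},\qquad Q_{b,a}=(-1)^{n-1}Q_{a,b}.
$$
If $Q_0=\dots=Q_{j-1}=0$, the first identity gives $Q_{a,b}=0$ for $a+b<j$ and
$Q_{a,b}=(-1)^bQ_j$ for $a+b=j$. When $j\equiv n\pmod2$, the second identity then
gives $Q_j=0$. By induction, (\ref{quad}) implies $Q_0=\dots=Q_{n-2}=0$.

So the matrix $(Q_{a,b})_{0\le a,b\le n-1}$ vanishes above its antidiagonal and
has the entries $\pm Q_{n-1}$ on it. Its determinant is $W^2/\det J$, where the
Wronskian $W$ is a nonzero constant multiple of $\Pi^\rho\det\Gamma_\ell$. Hence
$$
F^n=c\,\big(\Pi^{n-1}\det\Gamma_\ell\big)^2,\qquad c\ne0 .
$$
By irreducibility $\det\Gamma_\ell\not\equiv0$, and the claims follow.
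\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\cB$ be the variety of pairs $(u,V)$, $V\in\cO$, with irreducible monodromy.
It is not empty by Lemma \ref{irr}. By (\ref{omV}), Corollary \ref{lower} applies
to it with $b=g_0$. Together with Lemma \ref{upper}, this shows that for generic
$(u,V)$ every nonzero solution of (\ref{quad}) has exactly $g_0$ apparent
singularities.

Then $F$ has degree exactly $2g_0$ for odd $n$, and exactly $g_0$ for even $n$.
The corresponding coefficient of $F$ is a quadratic form in $\ell$ without zeros
on the projective variety of solutions. So this variety is finite, and the
solutions form an unramified covering of a dense Zariski open subset of $\cB$. On
each sheet we apply Corollary \ref{darboux}, using (\ref{omV}) and (\ref{lax}).
\end{proof}

\begin{ex}
For $n=4$, the first case left open in \cite{DM}, we have $\nu=0$ and $g_0=2$. The
constant row $\ell$ is a common zero of three quadrics in $\mathbb P^3$:
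$$
\ell V^{-1}(1+V)^{-1}\ell^T=0,\qquad
\ell V^{-1}U(1+V)^{-1}\ell^T=0,\qquad \ell\ell^T=0 .
$$
The coordinates $q_1,q_2$ are the two finite zeros of
$\sum_{k=1}^4\ell_k^2/(z-u_k)$.
\end{ex}

\appendix
\section{Appendix: the obstruction for $d>1$.}

Here we prove part 2 of Theorem \ref{B}. The idea is the usual obstruction to
universal families of quiver representations; cf.\ \cite{RS}.

For a quiver $\mathsf Q$ with dimension vector $\alpha$, put
$GL(\alpha)=\prod_iGL(\alpha_i)$ and
$\mathsf p(\alpha)=\dim{\rm Rep}(\mathsf Q,\alpha)-\dim GL(\alpha)+1$. Let
$Y(\zeta,\alpha)$ be the variety of $\alpha$-dimensional representations of the
deformed preprojective algebra with parameter $\zeta$. It is the fibre over
$\zeta$ of the moment map on $T^*{\rm Rep}(\mathsf Q,\alpha)$. We use the
following known facts.

\begin{enumerate}
\item[(a)] \cite{CB2} There are a star-shaped quiver and a parameter $\zeta$ such
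that the points of the reduced leaf correspond bijectively to the isomorphism
classes of simple representations in $Y(\zeta,\alpha)$. The spaces of the
representation are $\C^m$ and the images of the products
$(A_k-\lambda_{k1})\cdots(A_k-\lambda_{kj})$. Thus $\gcd(\alpha_i)=d$ and
$\mathsf p(\alpha)=g$.

\item[(b)] \cite[Theorem 1.2 and Section 5]{CB1} Suppose that $Y(\zeta,\alpha)$
contains a simple representation. Then it is irreducible of dimension
$\dim GL(\alpha)-1+2\mathsf p(\alpha)$, and $\alpha$ is not a proper multiple of
an isotropic root. Moreover, a sequence of reflections, each at a vertex where the
current parameter is nonzero, takes $\alpha$ to a coordinate vector or into the
fundamental region.

\item[(c)] \cite[Section 5]{CBH} Each such reflection is realized by an
equivalence of categories. It replaces the space at one vertex by the image of an
explicit idempotent on the sum of the neighbouring spaces. So it applies to
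algebraic families, after the base is shrunk.

\item[(d)] \cite{Kac} If $\alpha$ lies in the fundamental region and is not a
proper multiple of an isotropic root, then a general element of
${\rm Rep}(\mathsf Q,\alpha)$ has only scalar endomorphisms.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{B}, part 2]
Suppose that $\cX\to\cM$ has a rational section. We show that $d=1$. Fix a general
$u$. By (a) we obtain an algebraic family of pairwise nonisomorphic simple
representations over an irreducible base $B$ of dimension $2\mathsf p(\alpha)$.
Reflections preserve $\mathsf p(\alpha)$ and $\gcd(\alpha_i)$. A coordinate vector
has $\gcd(\alpha_i)=1$. So by (b) and (c) we may assume that $\alpha$ lies in the
fundamental region.

The map $B\times GL(\alpha)/\C^*\to Y=Y(\zeta,\alpha)$ is injective, and by (b)
both varieties are irreducible of the same dimension. So it is birational. Choose
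a vertex $i$ with $\alpha_i>0$ and a vector $0\ne v\in\C^{\alpha_i}$. Then
$h\cdot b\mapsto[h_iv]$ defines an equivariant rational map
$f:Y\dashrightarrow\mathbb P(\C^{\alpha_i})$.

The moment map is linear on each cotangent fibre, and its cokernel there is dual
to the endomorphism algebra of the base point. So, over the open set given by (d),
the projection $Y\to{\rm Rep}(\mathsf Q,\alpha)$ is a torsor under a vector
bundle. Its total space $Y_0$ is an invariant smooth open subset of $Y$ with
trivial Picard group. Hence $f=[\hat f]$ for a regular map
$\hat f:Y_0\to\C^{\alpha_i}$ without zeros in codimension one.

By equivariance, $\hat f(hy)=c(h,y)\,h_i\hat f(y)$, where $c$ is an invertible
regular function on $GL(\alpha)\times Y_0$ and $c(1,y)=1$. By Rosenlicht's theorem
\cite{Ro}, such a function is a character of the group:
$c=\prod_j(\det h_j)^{n_j}$ with $n_j\in\Z$. A scalar $t\in\C^*$ acts trivially on
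$Y_0$, so $t^{1+\sum n_j\alpha_j}=1$ for all $t$. Therefore
$\sum n_j\alpha_j=-1$, and $d=1$.
\end{proof}

\end{document}
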